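# Thermalization of free systems coupled to dilute gapped interacting reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ljubotina, Roy and Prosen observed numerically that the spin current in a short $XX$ chain between gapped $XXZ$ leads keeps oscillating at frequencies set by bound states inside the gap. Their data could not separate slow thermalization from none. We decide the question for leads with a large gap, prepared at infinite temperature with a small density $n$ of flipped spins. We prove that on times of order $1/n$ the many-body bound states obey a Lindblad equation built from the exact scattering matrix of the junction. At weak coupling this equation damps every current oscillation, and it thermalizes every $XX$ chain of even length. The mechanism is that a magnon of the lead picks up a bound magnon and carries it away as a two-string. We compute this process in closed form to leading order. We also take the infinite-time limit at fixed $n>0$ and show that the weight of the undamped oscillations vanishes as $n\to0$, although it is of order one at $n=0$.

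**Introduction.** A reservoir attached to a small quantum system is expected to erase the memory of the system's initial state. Free reservoirs can fail to do so. A level outside their band becomes a bound state, and superpositions of such states oscillate forever [1,2].

Ljubotina, Roy and Prosen [3] asked whether interactions inside the reservoirs restore thermalization. They simulated an $XX$ chain between two $XXZ$ leads at high temperature. With gapped leads, some oscillations of the spin current showed no visible decay, and their frequencies matched the spacings of eigenstates inside the gap. Whether these oscillations eventually decay was left open.

Later work does not settle this. A lifetime bound has been obtained perturbatively for a bosonic bound state, with the interaction placed in the system [4]. Exact conserved edge operators are known for the open $XXZ$ chain [5] and for integrable boundary defects [6,7], but these constructions do not cover the junction of Ref. [3]. The closest rigorous result is Dümcke's low density limit [8] (see also [9]), which gives a Lindblad equation for a finite system in an *ideal* gas.

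In this paper we prove a low density limit for the interacting leads of Ref. [3] and use it to show that the oscillations decay. The generator has the form found by Dümcke. Two features are absent from his setting: the gas particles collide with each other on the relaxation time scale, and they can bind to particles of the system and remove them. We treat both with the Bethe ansatz. Describing a dilute gapped chain by colliding classical trajectories is an idea of Sachdev and Young [10]. Here that description is derived from the quantum dynamics.

**The model.** We use the Hamiltonian of Ref. [3] with semi-infinite leads and $J_0=\hbar=1$. The $XX$ chain occupies sites $1,\dots,M$. With $h_l=\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1}$,

$$
H=H_{\rm leads}+H_C+J'V,\qquad 
H_{\rm leads}=\sum_{l<0\ {\rm or}\ l>M}\big[\Delta(1-\sigma^z_l\sigma^z_{l+1})-h_l\big],
$$
$$
H_C=-J_1\sum_{l=1}^{M-1}h_l,\qquad V=-h_0-h_M .
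$$

Unless stated otherwise we assume

$$
0<J_1\le1,\qquad \Delta>5+b,\qquad b=2J_1(M-1)+4|J'|. \tag{1}
$$

For $J_1=0.2$, $J'=0.05$ and $M=4$, as used in Ref. [3], this means $\Delta>6.4$.

We call a down spin a magnon. We write $|{\Uparrow}\rangle$ for the state without magnons and $\mathcal N$ for the magnon number. The isolated $XX$ chain has Jordan–Wigner modes $c_a$ with energies

$$
\varepsilon_a=-4J_1\cos\frac{\pi a}{M+1},\qquad a=1,\dots,M .
$$

Among states with finitely many magnons, let $\mathcal K$ be the spectral subspace of $H$ in $[-b,b]$, and let $P$ project onto it. We show below that $\dim\mathcal K=2^M$ and that these states lie in the gap and are exponentially localized. At small $J'$ the one-magnon eigenstates $\varphi_a\in\mathcal K$ continue the modes $c_a$. They are bound states of the kind identified in Ref. [3].

**Quench protocol and results.** We start from a density matrix $\rho$ on $\mathcal K$ and flip each lead spin independently with probability $n$. The expectation of $O$ at time $t$ is written $\langle O(t)\rangle_n$. For $n=0$ the state stays in $\mathcal K$ and the oscillations never decay.

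The excitations of a lead are $r$-strings, that is, bound clusters of $r\ge1$ magnons. A channel $\beta=(r,\pm)$ specifies a string and its direction of motion. Single-magnon channels are denoted by $\alpha$. Lemma 1 below provides a unitary scattering operator, which acts on $\varphi\in\mathcal K$ and a magnon of energy $E$ as

$$
S\,\varphi\otimes|\alpha,E\rangle=\sum_{\beta,\omega}S^\omega_{\beta\alpha}(E)\varphi\otimes|\beta,E+\omega\rangle .
$$

The matrix $S^\omega_{\beta\alpha}(E)$ lowers the energy in $\mathcal K$ by $\omega$ and the magnon number by $r_\beta-1$. One collision is described by the trace-preserving map

$$
\Phi_{\alpha,E}(\rho)=\sum_{\beta,\omega}S^\omega_{\beta\alpha}(E)\,\rho\,S^\omega_{\beta\alpha}(E)^\dagger ,
$$

and we define the Lindblad generator

$$
\mathcal L=\sum_{\alpha}\int_{4(\Delta-1)}^{4(\Delta+1)}\frac{dE}{2\pi}\,\big(\Phi_{\alpha,E}-{\rm id}\big). \tag{2}
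$$

**Theorem 1.** *Assume (1). For every $\rho$, every quasi-local $O$ and every $\tau>0$, with $t=\tau/n$,*

$$
\lim_{n\to0}\Big(\langle O(t)\rangle_n-{\rm Tr}\big[O\,e^{-iHt}(e^{\tau\mathcal L}\rho)\,e^{iHt}\big]\Big)=0 .
$$

This theorem is not perturbative in $J'$. To describe the relaxation at weak coupling, put $\zeta=(1+e^{iK})/2\Delta$ and $\cos k={\rm Re}\,\zeta+\varepsilon/4$, and define

$$
G(\varepsilon)=\frac2\pi\int dK\,
\frac{|\zeta|^2(1-|\zeta|^2)\,|1-\zeta^2|^2\,|1-\Delta e^{ik}|^2\,\sin k}{|\Delta-\zeta|^2\,|1-2\zeta\cos k+\zeta^2|^4},
$$
$$
\gamma_a=\frac4{M+1}\,\sin^2\!\frac{\pi a}{M+1}\;\varepsilon_a^2\,G(\varepsilon_a). \tag{3}
$$

The integral runs over those $K\in(0,\pi)$ for which $k\in(0,\pi)$ exists. For $|\varepsilon|<4$ this includes all $K$ near $\pi$, so $G(\varepsilon)>0$. Hence $\gamma_a>0$, except for the zero mode $a_0=(M+1)/2$ of an odd chain. At large anisotropy $G(\varepsilon)\simeq\Delta^{-2}\sqrt{1-\varepsilon^2/16}$.

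**Theorem 2.** *Fix $M$, $0<J_1\le1$ and $\Delta>5+2J_1(M-1)$, and let $J'\ne0$ be sufficiently small.*

*(i) If $M$ is even, then for all $\rho$ and $\tau$,*
$$
{\rm Tr}\,(\mathcal N e^{\tau\mathcal L}\rho)\le M e^{-(\gamma-o(1))J'^2\tau},\qquad \gamma=\min_a\gamma_a>0,
$$
*where $o(1)$ refers to $J'\to0$.*

*(ii) If $M$ is odd, all matrix elements of $e^{\tau\mathcal L}\rho$ outside ${\rm span}\{|{\Uparrow}\rangle,\varphi_{a_0}\}$ vanish as $\tau\to\infty$.*

In both cases every observable that conserves magnetization, including the spin current, stops oscillating. For even $M$ the limit is $|{\Uparrow}\rangle$, which is locally the equilibrium state of the leads up to $O(n)$.

The quench of Ref. [3] starts from an undressed product $\rho_C\otimes\bigotimes_l e^{\mu\sigma^z_l}$. With $e^{-2\mu}=n/(1-n)$, we show below that this state is within $4|J'|/(\Delta-1-b)$ of one of ours in trace norm. So for even $M$ and *any* state $\rho_C$ of the $XX$ chain,

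$$
\limsup_{n\to0}\big|\langle O(\tau/n)\rangle_n-\langle{\Uparrow}|O|{\Uparrow}\rangle\big|
\le\|O\|\Big[\frac{4|J'|}{\Delta-1-b}+2\sqrt M\,e^{-(\gamma-o(1))J'^2\tau/2}\Big]. \tag{4}
$$

Our last theorem takes the infinite-time limit first. Let $\langle\cdot\rangle_{\rm eq}$ be the stationary product state with magnon density $n$ on all sites. For a normalized one-magnon state $\varphi\in\mathcal K$, let $N_\varphi=c^\dagger(\varphi)c(\varphi)$ be the Jordan–Wigner occupation of that orbital.

**Theorem 3.** *Fix the parameters as in Theorem 2. Start from $\langle\cdot\rangle_{\rm eq}$ conditioned on $N_\varphi=1$. Let $O$ be local with $O|{\Uparrow}\rangle=0$, for example the spin current or the magnon density. Then the amplitudes*

$$
a_n(\nu)=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\nu t}\langle O(t)\rangle\,dt
$$

*exist. For even $M$, $\sum_\nu|a_n(\nu)|^2\to0$ as $n\to0$. For odd $M$ the same holds for the sum over $|\nu|\ge\nu_0$, for any $\nu_0>0$.*

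By Wiener's theorem the full sum is the infinite-time average of $|\langle O(t)\rangle|^2$.

**Eigenstate and scattering properties of the coupled chains.** Let $D$ count the lead bonds with antiparallel spins. Each lead bond term vanishes on parallel spins and has eigenvalues $2(\Delta\pm1)$ on antiparallel ones. Since $\|H_C+J'V\|\le b$,

$$
H\ge2(\Delta-1)D-b. \tag{5}
$$

Let $P_0$ project onto the $2^M$ configurations with $D=0$. By (5) and the min-max principle, $H$ has exactly $2^M$ eigenvalues in $[-b,b]$, and the rest of its spectrum is at least $2(\Delta-1)-b$. Equation (5) also shows that $P_0$ is invertible on $\mathcal K$.

Let $X$ be the distance of the farthest magnon from the origin. One hop changes $X$ by at most one, so conjugation by $e^{\kappa X}$ changes $H$ by $O(\kappa)$ at fixed magnon number. By the Combes–Thomas argument [11], $e^{\kappa X}Pe^{-\kappa X}$ is then bounded and analytic in $J'$ for small $\kappa>0$. In particular, the states of $\mathcal K$ decay exponentially in $X$.

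The operator $Y=(1-P)P_0$ satisfies $HY-YH_C=J'(1-P)VP_0$. The two spectra in this Sylvester equation are separated by at least $2(\Delta-1-b)$, so $\|Y\|\le2|J'|/(\Delta-1-b)$. Replacing each pure component of $\rho_C\otimes|{\Uparrow}\rangle\langle{\Uparrow}|_{\rm leads}$ by its normalized projection onto $\mathcal K$ costs at most $2\|Y\|$ in trace norm. Spin flips and time evolution do not increase this distance, which gives the first term in (4).

In the bulk, with $\Delta=\cosh\eta$, the eigenvalue equation is solved by the Bethe functions [12]

$$
\sum_{\pi}\prod_{i<j}\frac{\sin(u_{\pi i}-u_{\pi j}+i\eta)}{\sin(u_{\pi i}-u_{\pi j})}\prod_jz(u_{\pi j})^{x_j},
\qquad z(u)=\frac{\sin(u+i\eta/2)}{\sin(u-i\eta/2)}, \tag{6}
$$

where $x_1<x_2<\cdots$. An $r$-string of real rapidity $u$ has $u_j=u+i\eta(\frac{r+1}2-j)$. Only the identity permutation survives, and the wave function is

$$
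C_r(K)\,e^{iKx_1}\prod_{l=1}^{r-1}\zeta_l^{\,x_{l+1}-x_l-1},\qquad
\zeta_l=\frac{\sin(u+i\eta(r/2-l))}{\sin(u-i\eta r/2)} .
$$

Here $e^{iK}=\zeta_0$, $|\zeta_l|<1$ for $0<l<r$, and $C_r(K)>0$ normalizes the internal motion. The energy is

$$
e_r(K)=\frac{4\sinh\eta}{\sinh r\eta}(\cosh r\eta-\cos K)\in[4(\Delta-1),4(\Delta+1)].
$$

See Refs. [13,14] for these droplet bands. All the data are analytic in $K$, so the Wannier function of an $r$-string at site $x$ is exponentially localized. Let $W_{r,x}$ be the polynomial in the $\sigma^-$ that creates it. In particular $W_{1,x}=\sigma^-_x$.

At fixed total magnon number, define on $\mathcal K\otimes\bigoplus_r\ell^2(\mathbb Z)$

$$
H^0=H|_{\mathcal K}+e_r(K),\qquad \mathcal J(\varphi\otimes\delta_{r,x})=W_{r,x}\varphi .
$$

**Lemma 1.** *The wave operators $\Omega_\pm=\text{s-}\lim_{t\to\pm\infty}e^{iHt}\mathcal Je^{-iH^0t}$ exist, are isometric and have equal ranges. Hence $S=\Omega_+^\dagger\Omega_-$ is unitary and commutes with $H^0$.*

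*Proof.* We follow the trace class approach to two-cluster scattering [15]. Pearson's theorem [16] states that $\text{s-}\lim e^{iAt}\mathcal Je^{-iBt}$ exists on the absolutely continuous subspace of $B$ whenever $\mathcal J$ is bounded and $A\mathcal J-\mathcal JB$ is trace class.

By exponential localization, the columns of $H\mathcal J-\mathcal JH^0$ and of $\mathcal J^\dagger\mathcal J-1$ decay exponentially in $|x|$. Both operators are therefore trace class. This gives existence and isometry.

Let $\psi\in{\rm Ran}\,\Omega_-$ and $\psi_t=e^{-iHt}\psi$, which tends weakly to zero. We claim that

$$
\|(1-\mathcal J\mathcal J^\dagger)\psi_t\|\to0\qquad(t\to+\infty). \tag{7}
$$

By (1) we can choose $E_*$ with $4(\Delta+1)+b<E_*<6(\Delta-1)-b$. Let $Q$ be the spectral projection of $H$ below $E_*$, and let $\Pi$ project onto $D\le2$. We use three facts.

1. By (5), $\Pi$ is bounded below on ${\rm Ran}\,Q$.
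2. The spectrum of $H^0$ lies strictly below $E_*$, and $f(H)\mathcal J-\mathcal Jf(H^0)$ is compact for continuous $f$. Hence $Q\psi_t=\psi_t$ and $(1-Q)\mathcal J$ is compact.
3. With finitely many exceptions, a configuration with $D\le2$ consists of a configuration of the $XX$ chain and one solid block of magnons in a lead. In this basis $\Pi\mathcal J=\bigoplus_rP_0|_{\mathcal K}\otimes C_r(K)$ up to a compact operator. Both factors are invertible, so $\Pi\mathcal J$ is Fredholm as a map into ${\rm Ran}\,\Pi$.

Fact 3 gives vectors $f_t$, tending weakly to zero, with $\Pi(\psi_t-\mathcal Jf_t)\to0$. Facts 1 and 2 then give $\psi_t-\mathcal Jf_t\to0$. Since $\mathcal J^\dagger\mathcal J-1$ is compact, (7) follows.

Pearson's theorem for $\mathcal J^\dagger$ shows that $g=\lim_{t\to+\infty}e^{iH^0t}\mathcal J^\dagger\psi_t$ exists, and (7) gives $\psi=\Omega_+g$. The reverse inclusion is proved in the same way. ∎

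**The dilute limit.** We now prove Theorem 1. We may assume that $\rho=|\varphi\rangle\langle\varphi|$ and that $O$ is local. Put $\lambda=1/n$ and use the macroscopic coordinates $\xi=x/\lambda$ and $s=t/\lambda$. Errors $o(1)$ are in norm, as $\lambda\to\infty$.

*Packets and tubes.* Let $v_\beta(E)$ be the group velocity and put $W_\beta(E)=(2\pi|v_\beta|)^{-1/2}\sum_xe^{iKx}W_{r,x}$. A packet of $p$ strings is a vector

$$
\Psi(s)=\int d^pE\ \prod_{j=1}^p\Big[e^{i\lambda(\Theta_j(E_j)-sE_j)}\,W_{\beta_j}(E_j)\Big]\,e^{-i\lambda sH}F(E). \tag{8}
$$

Each $E_j$ runs over a closed interval $I_j$ in the interior of its band. The phases $\Theta_j$ are smooth and real, and $F\in L^2(\prod_jI_j;\mathcal K)$ does not depend on $\lambda$. The *tube* of string $j$ is the union of the lines

$$
\xi=v_{\beta_j}(E)\,\big(s-\Theta_j'(E)\big),\qquad E\in I_j .
$$

If $F$ is smooth and supported in the interior, integration by parts in $E_j$ shows that the weight of string $j$ outside any neighborhood of its tube is $O(\lambda^{-\infty})$. The map $F\mapsto\Psi(s)$ is bounded uniformly in $\lambda$. It therefore suffices to prove $o(1)$ statements for smooth product functions $F$.

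**Lemma 2.** *Suppose that at both ends of a time window the tubes are disjoint from each other and from $\xi=0$. Up to $o(1)$, the exact evolution across the window is as follows.*

*(a) If no tube meets another tube or $\xi=0$, then $F$ is unchanged.*

*(b) Suppose the only event is that tubes $i$ and $j$ exchange their order, and their rapidity ranges are disjoint mod $\pi$. Then $F$ is multiplied by a unimodular scalar function of $(E_i,E_j)$.*

*(c) Suppose the only event is that the tube of a single magnon $j$ crosses $\xi=0$, and no $I_j+\omega$ contains a band edge. Suppose the window and this tube are small compared with the distance $d$ of the other tubes from $\xi=0$. Then the packet becomes a sum of packets, one for each $(\beta,\omega)$. In each, $F$ is replaced by $S^\omega_{\beta\alpha}(E_j)F$, and string $j$ has channel $\beta$, energy $E_j+\omega$ and phase $\Theta_j(E_j)$.*

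*Proof.* (a) The vector (8) solves the Schrödinger equation except where a string is near another string or near the junction. These configurations have weight $O(\lambda^{-\infty})$, and the window lasts $O(\lambda)$. Duhamel's formula gives the claim.

(b) Replace the product of the two string wave functions by the Bethe function (6) of both strings. The only surviving permutations are the shuffles that preserve the internal order of each string. Their coefficients are smooth and nonzero because the rapidities differ.

In a given term, the gap $x_{l+1}-x_l$ is the exponent of $\prod_{m>l}z(u_{\pi m})$. This product has modulus less than one unless the gap separates the two complete strings. So every properly interleaved term decays exponentially in the diameter of the cluster. After integration over energy, such a term is concentrated on the intersection of the tubes.

The other two terms are the product wave function in its two spatial orders. Their coefficients have equal modulus, because the rapidities of each string form a set closed under complex conjugation. Normalize the coefficient of the initial order to one. The resulting vector solves the Schrödinger equation up to $O(\lambda^{-\infty})$, as in (a). At the start of the window only the initial order contributes, and at the end only the opposite order does.

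(c) At fixed magnon number, $\|e^{X}e^{-iHt}e^{-X}\|\le e^{C|t|}$. Hence the exact evolution of the junction and magnon $j$ alone stays in $|\xi|<d/2$ during a short window, up to $O(\lambda^{-\infty})$. By Duhamel's formula the other strings evolve freely, as in (a), and we can omit them.

The incoming tube stays away from $\xi=0$ at all earlier times, at a linearly growing distance. Integrating $(H\mathcal J-\mathcal JH^0)e^{-iH^0t}$ over those times shows that $\mathcal J$ may be replaced by $\Omega_-$ at the start of the window. Now use

$$
e^{-iHt}\Omega_-=\Omega_+e^{-iH^0t}S .
$$

The operator $S$ acts on $F$ as stated and leaves the factor $e^{i\lambda\Theta_j(E_j)}$ intact. The outgoing tubes cross $\xi=0$ at the same times $\Theta_j'(E_j)$ as the incoming one. The same integration over later times, after an $L^2$ approximation of $S^\omega_{\beta\alpha}F$ by smooth functions, replaces $\Omega_+$ by $\mathcal J$ at the end of the window. ∎

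*Reduction to finitely many packets.* By the Lieb–Robinson bound [17] there is a constant $v>4$ such that flips outside $\Lambda=[-v\tau\lambda,v\tau\lambda]$ change $\langle O(t)\rangle_n$ by $o(1)$. The number $p$ of flips in $\Lambda$ converges to a Poisson variable of mean $2v\tau$. We can therefore work at fixed $p$, with independent uniform positions. With probability tending to one these positions are distinct and far from the junction, so each flip acts as $\sigma^-_x$ up to $o(1)$.

Cut the momentum circle into arcs $I$ of length $\delta$, with one-particle projections $P_I$. The kernel of $P_I$ is square summable, so $\|[1_\Lambda,P_I]\|_2=o(\lambda^{1/2})$. For $I\ne I'$,

$$
P_I1_\Lambda P_{I'}=P_I1_\Lambda[1_\Lambda,P_{I'}]+P_I[1_\Lambda,P_{I'}]1_\Lambda ,
$$

which has trace norm $o(\lambda)$. We may thus replace the one-magnon state $1_\Lambda/|\Lambda|$ by $\sum_IP_I1_\Lambda P_I/|\Lambda|$.

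The initial state is now a mixture of packets. Choose $(\xi_j,k_j)$ independently and uniformly. Magnon $j$ has a flat amplitude on the arc containing $k_j$, and phase $\Theta_j=-K\xi_j$. Rounding $\lambda\xi_j$ to an integer multiplies $F$ by a function from a compact family, which does not affect $o(1)$ estimates.

*Generic data.* Magnon $j$ meets the junction at time $T_j=-\xi_j/v_j$, where $v_j=4\sin k_j$. If $0<T_j<\tau$, it leaves along one of finitely many lines $\xi=v_\beta(E_j+\omega)(s-T_j)$. Call a choice of $(\beta,\omega)$ for all such $j$ a *history*. We call the data generic if:

- no energy $E_j+\omega$ is a band edge;
- the possible rapidities belonging to different $j$ are distinct;
- in each history, all junction times and crossing times differ from each other and from $0$ and $\tau$.

The first two conditions exclude a null set of momenta. Two lines with different velocities $w_i,w_j\ne0$ cross at time $(w_iT_i-w_jT_j)/(w_i-w_j)$, which depends on both $T_i$ and $T_j$. So at fixed momenta the third condition excludes finitely many hyperplanes in $(T_1,\dots,T_p)$. Almost all data are generic.

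For generic data and small enough $\delta$, the interval $[0,\tau]$ splits, in every history, into finitely many windows covered by Lemma 2. The state at time $\tau$ is therefore a sum over histories of packets, up to $o(1)$. The amplitude of a history is the product of three factors:

- the initial flat amplitudes;
- a unimodular scalar function from the crossings;
- the matrices $S^{\omega_j}_{\beta_j\alpha_j}(E_j)$, applied to $\varphi$ in the order of increasing $T_j$.

*Tracing out the gas.* At time $\tau$ all strings are macroscopically separated from each other and from the support of $O$. Up to $o(1)$, a matrix element of $O$ between two packets is then the matrix element of $POP$ times the symmetrized overlap of the strings. By genericity, no permutation matches the labels $(r,K)$ of two different histories, and only the identity matches a history with itself. Cross terms therefore vanish, and the unimodular factors cancel.

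In the interaction picture, the state on $\mathcal K$ is thus obtained by applying the arc averages of $\Phi_{\alpha_j,E_j}$ to $\rho$ in time order. Let $\lambda\to\infty$ and then $\delta\to0$. The arc averages converge to $\Phi_{\alpha_j,E_j}$ almost everywhere, and dominated convergence applies.

Finally, $d\xi\,dk/2\pi=dT\,dE/2\pi$. The collisions in $(0,\tau)$ hence form a Poisson process with this intensity for each $\alpha$. The Poisson average of the time-ordered product of the maps $\Phi$ is $e^{\tau\mathcal L}$. This proves Theorem 1. ∎

**Pickup of a bound magnon.** We turn to Theorem 2. With $\rho_\tau=e^{\tau\mathcal L}\rho$, Eq. (2) gives

$$
\frac d{d\tau}{\rm Tr}\,\mathcal N\rho_\tau=-{\rm Tr}\,\Gamma\rho_\tau,\qquad
\Gamma=\sum_{\alpha,\beta,\omega}(r_\beta-1)\int\frac{dE}{2\pi}\,S^\omega_{\beta\alpha}(E)^\dagger S^\omega_{\beta\alpha}(E)\ge0. \tag{9}
$$

The operator $\Gamma$ commutes with $H$ and $\mathcal N$. We bound it from below by keeping only outgoing two-strings.

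*The first-order amplitude.* Consider the right lead, and renumber its sites $x=1,2,\dots$. Let $g_t$ be a one-magnon solution in the *decoupled* lead, with a smooth incoming energy profile $f$ supported inside the band. For $\varphi^0\in{\rm Ran}\,P_0$ put

$$
B_t=\sum_xg_t(x)\sigma^-_x,\qquad \varphi_t=e^{-iHt}P\varphi^0,\qquad d_t=(H-i\partial_t)B_t\varphi_t .
$$

Let $\chi_t=e^{-iHt}\Omega_+(P\tilde\varphi^0\otimes\tilde f)$, where $\tilde\varphi^0\in{\rm Ran}\,P_0$ and $\tilde f$ is a smooth outgoing two-string profile in the same lead. The overlap $\langle\chi_t,B_t\varphi_t\rangle$ tends to the scattering amplitude as $t\to-\infty$, and to zero as $t\to+\infty$. The amplitude therefore equals $-i\int\langle\chi_t,d_t\rangle\,dt$.

Every term of $[H,B_t]-i\partial_tB_t$ either contains $J'$ or requires a magnon of $\varphi_t$ in the lead. By the analyticity of $e^{\kappa X}Pe^{-\kappa X}$,

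$$
\|d_t\|\le C|J'|\sum_xe^{-\kappa x}|g_t(x)| ,
$$

and the right side is integrable in $t$. The integral that expresses $\Omega_+-\mathcal J$ on a smooth profile converges uniformly in $J'$, so $\chi_t$ tends to its decoupled value $\chi^0_t$. Also, as $J'\to0$,

$$
d_t/J'\to VB_t\varphi_t^0+(H|_{J'=0}-i\partial_t)B_t\varphi^1_t,\qquad \varphi^1_t=\partial_{J'}\varphi_t\big|_{J'=0},
$$

where $\varphi^0_t=e^{-iH_Ct}\varphi^0$.

The last term integrates to the boundary values of $\langle\chi^0_t,B_t\varphi^1_t\rangle$. These vanish faster than any power of $t$. Indeed, $\chi^0_t$ has two magnons at distance of order $|t|$, whereas $\varphi^1_t$ is exponentially localized and grows at most linearly. By dominated convergence, the amplitude divided by $J'$ tends to the golden rule expression

$$
-i\int\langle\chi^0_t,VB_t\varphi^0_t\rangle\,dt. \tag{10}
$$

*Evaluation.* In the decoupled lead, the free lattice equation is supplemented by two conditions:

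$$
\psi(0,\dots)=\Delta\psi(1,\dots),\qquad \psi(x,x)+\psi(x+1,x+1)=2\Delta\psi(x,x+1).
$$

The one-magnon solution with energy $4(\Delta-\cos k)$, and its incoming flux, are

$$
g(x)=\sin kx-\Delta\sin k(x-1),\qquad j_1=A\sin k,\qquad A=|1-\Delta e^{ik}|^2 .
$$

Let $\zeta=(1+e^{iK})/2\Delta=|\zeta|e^{iK/2}$. Substitution shows that, for $x<y$,

$$
\chi(x,y)=2\,{\rm Re}\Big\{\frac{i(\Delta-\zeta)\bar\zeta}{\zeta(1-\bar\zeta^2)}\Big[(1-\Delta\bar\zeta)\bar\zeta^{\,1-x}+(\Delta-\bar\zeta)\bar\zeta^{\,x}\Big]\zeta^y\Big\}
$$

satisfies both conditions, with energy $4(\Delta-{\rm Re}\,\zeta)=e_2(K)$. It describes a reflected two-string with velocity $4\,{\rm Im}\,\zeta$ and flux

$$
j_2=4\,{\rm Im}\,\zeta\;\frac{|\Delta-\zeta|^2\,|\zeta|^4\sin^2(K/2)}{|1-\zeta^2|^2\,(1-|\zeta|^2)} .
$$

At the edge, $\chi(1,y)=-2|\zeta|^2\,{\rm Im}[(\Delta-\zeta)\zeta^{y-2}]$.

With $Z=1-2\zeta\cos k+\zeta^2$, summing geometric series gives

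$$
(\Delta-\zeta)\sum_{y\ge2}g(y)\zeta^{y-2}=\sin k\,\frac{(\Delta-\zeta)(2\cos k-\Delta-\zeta)}{Z}=\sin k\,\Big(1-\frac AZ\Big).
$$

When mode $a$ is removed, energy conservation requires $\cos k={\rm Re}\,\zeta+\varepsilon_a/4$. Then ${\rm Im}\,Z=-\tfrac12\varepsilon_a\,{\rm Im}\,\zeta$, and

$$
\mathcal M=\sum_{y\ge2}\chi(1,y)g(y)=\varepsilon_a\,\frac{A\,|\zeta|^2\,{\rm Im}\,\zeta\,\sin k}{|Z|^2}. \tag{11}
$$

Mode $a$ has weight $s_a^2=\frac2{M+1}\sin^2\frac{\pi a}{M+1}$ on each end site, and the hopping amplitude in $V$ is $-2$. If $\varphi^0$ is an eigenvector of $H_C$, the vectors $c_a\varphi^0$ have different energies and are orthogonal. The pickup probability given by (10) is then

$$
J'^2\sum_a\frac{4s_a^2\mathcal M^2}{j_1j_2}\,\|c_a\varphi^0\|^2 .
$$

Integrating over $dE/2\pi=4\,{\rm Im}\,\zeta\,dK/2\pi$ and adding the two leads gives $J'^2\sum_a\gamma_a\|c_a\varphi^0\|^2$, with $\gamma_a$ as in (3).

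*Relaxation.* Take common normalized eigenvectors $\varphi$ of $\Gamma$, $H$ and $\mathcal N$ that converge, along a sequence $J'\to0$, to some $\varphi^0$. The limit is an eigenvector of $H_C$.

For $|f|\le1$, the squared norm of the two-string part of $S(\varphi\otimes f)$, summed over the two leads, is at most $2\pi\langle\varphi,\Gamma\varphi\rangle$. Test this part against smooth profiles using (10), and then let $f\to1$. This gives

$$
\liminf_{J'\to0}J'^{-2}\langle\varphi,\Gamma\varphi\rangle\ge\sum_a\gamma_a\|c_a\varphi^0\|^2. \tag{12}
$$

For even $M$, compactness turns (12) into $\Gamma\ge(\gamma-o(1))J'^2\mathcal N$. Then (9) proves part (i). Equation (4) follows because the trace-norm distance of $\rho_\tau$ from $|{\Uparrow}\rangle\langle{\Uparrow}|$ is at most $2({\rm Tr}\,\mathcal N\rho_\tau)^{1/2}$.

For odd $M$ and small $J'$, (12) makes $\Gamma$ strictly positive on $\mathcal N\ge2$. The one-magnon levels are simple, so $\Gamma$ is diagonal there, and it is positive on every $\varphi_a$ with $a\ne a_0$. By (9), ${\rm Tr}\,\Gamma\rho_\tau$ is integrable on $(0,\infty)$. Its derivative is bounded, so it tends to zero. This proves part (ii). ∎

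**Infinite times.** To prove Theorem 3, use the inner product $(A,B)=\langle A^\dagger B\rangle_{\rm eq}$ on observables, with norm $\|\cdot\|_{\rm eq}$. Time evolution is unitary in this space. Let $\mathcal P_\nu$ be its eigenprojections.

We have $\langle O(t)\rangle=n^{-1}(N_\varphi,O(t))$. The mean ergodic theorem gives $a_n(\nu)=n^{-1}(\mathcal P_\nu N_\varphi,\mathcal P_\nu O)$. Since $O|{\Uparrow}\rangle=0$, we have $\|O\|_{\rm eq}^2\le Cn$. For any set $\Sigma$ of frequencies, therefore,

$$
\sum_{\nu\in\Sigma}|a_n(\nu)|^2\le C\sup_{\nu\in\Sigma}\,n^{-1}\|\mathcal P_\nu N_\varphi\|_{\rm eq}^2. \tag{13}
$$

Now $N_\varphi$ is a finite linear combination of the operators $A_{ab}=c^\dagger(\varphi_a)c(\varphi_b)$. For any $\nu$ and $T$, $\mathcal P_\nu A_{ab}$ is the projection of $T^{-1}\int_0^Te^{-i\nu t}A_{ab}(t)\,dt$. Hence

$$
n^{-1}\|\mathcal P_\nu A_{ab}\|_{\rm eq}^2\le\frac1{T^2}\int_0^T\!\!\int_0^Tn^{-1}\big|(A_{ab},A_{ab}(t-t'))\big|\,dt\,dt'. \tag{14}
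$$

The conditioned state is the mixture obtained by applying $c^\dagger(\varphi)$ to random configurations of density $n$. With probability tending to one, these contain no magnon within distance $n^{-1/2}$ of the junction. On $\Lambda$ the conditioned state therefore agrees, up to $o(1)$, with the initial state of Theorem 1 for $\rho=|\varphi\rangle\langle\varphi|$. By polarization,

$$
n^{-1}\big|(A_{ab},A_{ab}(\tau/n))\big|\to\big|\langle\varphi_b|\,e^{\tau\mathcal L}\big(|\varphi_b\rangle\langle\varphi_a|\big)\,|\varphi_a\rangle\big| .
$$

By Theorem 2 the right side vanishes as $\tau\to\infty$, unless $a=b=a_0$. In (14) take $T=\tau_0/n$, let $n\to0$, and then let $\tau_0\to\infty$. The left side of (14) tends to zero uniformly in $\nu$.

For $A=A_{a_0a_0}$ we have $n^{-1}(A,A(t))\to1$ at each fixed $t$. Its normalized spectral measure thus concentrates at zero, and its weight on $|\nu|\ge\nu_0$ vanishes. Equation (13) completes the proof. ∎

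**Smaller gaps.** Part of the argument survives without (1). Assume only $\Delta>1$, $0<J_1\le1$ and $4J_1<2(\Delta-1/\Delta)$. This includes the values $\Delta=2$, $J_1=0.2$ of Ref. [3].

The energies $\varepsilon_a$ then lie below the edge magnon of the lead, at $2(\Delta-1/\Delta)$, and are isolated. For small $J'$ we take $\mathcal K$ to be spanned by $|{\Uparrow}\rangle$ and the $\varphi_a$. The wave operators still exist and are isometric, and the calculation leading to (12) is unchanged.

Start from $\varphi_a$. Consider the event that $\Lambda$ contains exactly one flip and that this magnon reaches the junction before time $\tau$. Its limiting probability density is $e^{-2v\tau}dT\,dE/2\pi$ for each $\alpha$. The component of the state in the outgoing two-string channel is orthogonal to the remainder and leaves $\varphi_a$ empty. Bounding $N_{\varphi_a}$ by one on the remainder, and in all other events, gives

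$$
\limsup_{n\to0}\langle N_{\varphi_a}(\tau/n)\rangle_n\le1-(\gamma_a-o(1))\,J'^2\,\tau\,e^{-2v\tau}.
$$

So at $\Delta=2$ as well, each bound state with $\varepsilon_a\neq0$ loses a fixed fraction of its weight within a time of order $1/n$. We have not proved complete relaxation there, because the junction can also emit two unbound magnons and Lemma 1 does not cover that channel.

**Conclusion.** For dilute leads with a large gap and weak coupling, the alternative left open in Ref. [3] is decided in favor of slow relaxation. The gap protects the bound states when the leads are empty. Once magnons are present it does not, since a two-string has about the energy of a single magnon and can leave with a bound one. The lifetime is of order $1/n$. Equation (11) also shows why this channel is weak: at large $\Delta$ and small $\varepsilon_a$ its leading-order rate is proportional to $nJ'^2\varepsilon_a^2/\Delta^2$.

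Several questions remain open. Our theorems do not reach the nearly unpolarized leads simulated in Ref. [3], and at $\Delta=2$ they establish only the onset of decay. We have not quantified how small $J'$ must be in Theorem 2. Nor have we decided whether the zero mode of an odd chain, which does not oscillate, empties at higher order in $J'$.
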